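\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}

\title{A short proof for the permanent of a random symmetric matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $M_n$ be a uniformly random symmetric $n\times n$ matrix with $\pm1$ entries. Kwan and Sauermann proved that $|\per M_n|=n^{n/2+o(n)}$ with probability $1-o(1)$, as Vu had conjectured. We give a short, self-contained proof, which moreover shows that $|\per M_n|=\sqrt{n!}\,\exp(O(\sqrt n\log^3n))$ with probability $1-O(n^{-1/4}\log^4 n)$. The starting point is that, for even $n$, the mean of $\per M_n$ already has the right size.
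\end{abstract}

\section{Introduction}

The \emph{permanent} of an $n\times n$ matrix $M=(x_{i,j})_{i,j}$ is
\[
\per M=\sum_{\pi\in S_n}\prod_{i=1}^n x_{i,\pi(i)}.
\]
It differs from the determinant only by the absence of signs, but for random matrices it has been much harder to understand, because linear algebra says little about it. Let $A_n$ be a matrix of independent Rademacher random variables (that is, uniformly random signs). Koml\'os~\cite{Kom67} showed in 1967 that $\det A_n\neq0$ \emph{asymptotically almost surely}, meaning with probability $1-o(1)$. The same statement for the permanent was obtained only in 2009, when Tao and Vu~\cite{TV09} showed that typically $|\per A_n|=n^{n/2+o(n)}$. Recently, Hunter, Kwan and Sauermann~\cite{HKS} proved that $\Pr(\per A_n=0)$ is exponentially small, and Chen~\cite{Che} raised the Tao--Vu lower bound to $e^{-O(n)}\sqrt{n!}$. For matrices of independent Gaussians, see the work of Koehler and Leung~\cite{KLa}.

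Our subject is the random \emph{symmetric} matrix $M_n=(x_{i,j})_{i,j}$, in which the $x_{i,j}$ with $i\le j$ are independent Rademacher random variables and $x_{j,i}=x_{i,j}$. Costello, Tao and Vu~\cite{CTV06} showed that $M_n$ is asymptotically almost surely nonsingular. The size of its permanent was conjectured by Vu (see \cite[Conjecture~6.11]{Vu}) and determined by Kwan and Sauermann~\cite{KS}.

\begin{thm}[Kwan and Sauermann]\label{thm:KS}
With probability $1-o(1)$ we have $|\per M_n|=n^{n/2+o(n)}$.
\end{thm}

To our knowledge, theirs is the only previous proof. The purpose of this paper is to give a simpler one. As in \cite{KS}, there are two separate bounds, and the upper bound is a second moment computation.

\begin{prop}\label{prop:upper}
For all $n\geq 1$ and $K>0$, we have $\Pr\big(|\per M_n|\ge K\sqrt{n!}\,\big)\le (n+2)^2/(2K^2)$.
\end{prop}

The substance of Theorem~\ref{thm:KS} is the lower bound, which we prove in a stronger form.

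\begin{thm}\label{thm:lower}
We have
\[
\Pr\Big(|\per M_n|<\sqrt{n!}\,\exp\big(-30\sqrt n\log^3 n\big)\Big)=O\big(n^{-1/4}\log^4n\big).
\]
\end{thm}

Since $(n/e)^n\le n!\le n^n$, it follows that for every $\eps>0$, and all $n$ that are large in terms of $\eps$,
\[
\Pr\big(|\per M_n|\ge n^{n/2+\eps n}\big)\le n^{-\eps n}
\qquad\text{and}\qquad
\Pr\big(|\per M_n|\le n^{n/2-\eps n}\big)\le n^{-1/5}.
\]
These are the two quantitative statements of \cite{KS} (Proposition~1.2 and Theorem~1.3 there, the latter with exponent $1/5$ in place of $1/150$), and they imply Theorem~\ref{thm:KS}. Our bounds also give the finer asymptotic $|\per M_n|^{1/n}=(1+o(1))\sqrt{n/e}$, with probability $1-o(1)$.

The proof uses no Littlewood--Offord theorem and no martingale or Chernoff inequality. It needs only the inequalities of Markov and Cauchy--Schwarz and the explicit formula for Chebyshev polynomials.

\medskip
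\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and call the indices \emph{vertices}. The submatrix of $M$ with rows $A$ and columns $B$ is $M[A,B]$, and $M^{(i,j)}$ is $M$ without row $i$ and column $j$. For $m\le n$ we identify $M_m$ with $M_n[[m],[m]]$. The empty matrix has permanent $1$. Logarithms are natural unless a base is shown, and $O(\cdot)$ hides absolute constants.

\section{Proof of Proposition~\ref{prop:upper}: the second moment of the permanent}\label{sec:moment}

We organise the computation so that it can be reused for the lower bound. Let $\mu(j)$ be the number of perfect matchings of a $j$-element set. Thus $\mu(0)=1$, and $\mu(j)=0$ for odd $j$. For even $j\ge2$ we have $\mu(j)=1\cdot3\cdots(j-1)$, and comparing odd and even factors gives
\begin{equation}\label{eq:mu}
(j-1)!\le\mu(j)^2\le j!.
\end{equation}
For $A\su[n]$, let $R_A=\sum_\sigma\prod_{i\in A}x_{i,\sigma(i)}$, where $\sigma$ runs over the permutations of $A$ \emph{without 2-cycles}. In particular $R_\emptyset=1$. A 2-cycle contributes the factor $x_{i,j}^2=1$ to a term of a permanent. Separating the 2-cycles from the other cycles therefore gives, for all $U\su[n]$,
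\begin{equation}\label{eq:cycles}
\per M_n[U,U]=\sum_{A\su U}\mu(|U|-|A|)\,R_A.
\end{equation}

\begin{lem}\label{lem:moment}
We have $\E[R_AR_B]=0$ whenever $A\ne B$, and
\[
\E[(\per M_n)^2]=\sum_{A\su[n]}\mu(n-|A|)^2\,\E[R_A^2]\le\frac{(n+2)!}{2}.
\]
\end{lem}

\begin{proof}
Each term of $R_A$ is a product of $|A|$ distinct independent signs, so two terms are orthogonal unless they consist of the same signs. The signs in a term determine $A$, and they determine $\sigma$ up to reversing some of its cycles. This proves the orthogonality, and with \eqref{eq:cycles} it gives the equality. It also shows that, for $|A|=j$,
\[
\E[R_A^2]\le\sum_{\sigma\in S_j}2^{\#\text{cycles of }\sigma}=(j+1)!.
\]
(For the last step, insert the elements one at a time. The $i$-th element either starts a new cycle, with weight $2$, or follows one of the $i-1$ earlier elements.) By \eqref{eq:mu}, the sum in the lemma is at most
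\[
\sum_{j=0}^n\binom nj(n-j)!\,(j+1)!=n!\sum_{j=0}^n(j+1)=\frac{(n+2)!}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Apply Markov's inequality to $(\per M_n)^2$.
\end{proof}

\section{Structure of the proof of Theorem~\ref{thm:lower}}\label{sec:structure}

In this section we state three lemmas and show that they imply Theorem~\ref{thm:lower}. Following \cite{TV09,KS}, we call a square matrix $M$ \emph{$\lambda$-heavy} if $|\per M|\ge\lambda$.

For even $m$, Section~\ref{sec:moment} shows that $\per M_m$ has mean $\mu(m)\ge\sqrt{(m-1)!}$, and that its standard deviation exceeds this by at most a polynomial factor. We will cancel the fluctuations by adding suitable multiples of the permanents of slightly smaller principal submatrices. This gives our first lemma.

\begin{lem}\label{lem:principal}
Let $m$ be a sufficiently large even integer, and put $d=\lceil3\sqrt m\log m\rceil$ and $\lambda=\sqrt{(m-1)!}\,m^{-2d}$. With probability at least $1-4/m$, there is a set $U\su[m]$ with $|U|\ge m-2d$ such that $M_m[U,U]$ is $\lambda$-heavy.
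\end{lem}

The second lemma says that such a submatrix gives $M_n$ a constant chance of being heavy, even when all but a few entries are fixed. Let
\[
L=\lceil2\log_2n\rceil,\qquad t=3L^2,\qquad S=\{n-t+1,\dots,n\}.
\]
The \emph{corner entries} of $M_n$ are the $\binom t2$ signs $x_{i,j}=x_{j,i}$ with distinct $i,j\in S$. Let $p_\lambda$ be the conditional probability that $M_n$ is $\lambda$-heavy, given all the non-corner entries.

\begin{lem}\label{lem:absorb}
Let $\lambda>0$, and let $m,r,n$ be positive integers with $m+2Lr+L+t\le n$. Condition on an outcome of $M_m$ such that $M_m[U,U]$ is $\lambda$-heavy for some $U\su[m]$ with $|U|\ge m-r$. Then $p_\lambda\ge1/32$ with probability at least $1-4/n$.
\end{lem}

The third lemma says that a single entry rarely matters.

\begin{lem}\label{lem:influence}
Fix $\lambda>0$ and distinct $i,j\in[n]$. The probability that negating the sign $x_{i,j}=x_{j,i}$ changes whether $M_n$ is $\lambda$-heavy is at most $4n^{-1/4}$.
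\end{lem}

As there are so few corner entries, Lemma~\ref{lem:influence} forces $p_\lambda$ to be usually close to $0$ or close to $1$. The other two lemmas exclude the first possibility.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large, and let $m$ be the largest even integer not exceeding $n-50\sqrt n\log^2n$. Take $d$ and $\lambda$ from Lemma~\ref{lem:principal}, and let $r=2d$. Then $r\le7\sqrt n\log n$ and $L\le3\log n$, so $m+2Lr+L+t\le n$. Also,
\[
\lambda\ge\sqrt{n!}\;n^{-(n-m+1)/2-2d}\ge\sqrt{n!}\,\exp\big(-30\sqrt n\log^3n\big).
\]
Write $p=p_\lambda$. By Lemmas~\ref{lem:principal} and~\ref{lem:absorb}, we have $\Pr(p<1/32)\le4/m+4/n$.

Obtain $M_n'$ from $M_n$ by resampling the corner entries independently. Then $\E[p(1-p)]$ is the probability that $M_n$ is $\lambda$-heavy and $M_n'$ is not. Resample the entries one at a time, in a fixed order. Every intermediate matrix is distributed as $M_n$, so by Lemma~\ref{lem:influence} each step affects heaviness with probability at most $4n^{-1/4}$. Hence $\E[p(1-p)]\le\binom t2\cdot4n^{-1/4}$, and
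\[
\Pr(|\per M_n|<\lambda)=\E[1-p]\le\Pr(p<1/32)+32\,\E[p(1-p)]=O\big(n^{-1/4}\log^4n\big).\qedhere
\]
\end{proof}

Let us compare this with earlier arguments. The proof in \cite{KS} is modelled on that of Tao and Vu~\cite{TV09}. It first builds up the factor $n^{n/2}$ one row at a time, by following a large family of heavy submatrices. It ends by keeping many nearly complete submatrices heavy at once, which takes a case analysis of the quadratic polynomials involved and the anti-concentration theorem of Meka, Nguyen and Vu~\cite{MNV16}. Here Lemma~\ref{lem:principal} replaces the first stage, and the resampling argument above replaces the last. In between we follow just one submatrix, and its permanent never needs to grow.

Several of our ingredients are borrowed. The nonzero expectation of the terms made of 2-cycles is noted, but not used, in \cite[Section~2]{KS}. Moment computations like Lemma~\ref{lem:moment} are known for determinants (see \cite{BLP}); for related work on permanental polynomials and $\alpha$-determinants of random matrices, see \cite{FY,KLb}. Our use of Chebyshev polynomials comes from work of Linial and Nisan~\cite{LN90} and of Nisan and Szegedy~\cite{NS94}. The basic step in the proof of Lemma~\ref{lem:absorb}, which enlarges a heavy submatrix using one of several spare columns, is from \cite{TV09}. It is used in \cite{KS} too, as is the symmetry that closes our path. Lemma~\ref{lem:influence} rests on a sensitivity bound from \cite{DRST,HKM}, and the resampling estimate is an instance of the Efron--Stein inequality~\cite{ES81}.

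\medskip
\textbf{Organization of the rest of the paper.} After some preparation in Section~\ref{sec:tools}, we prove the three lemmas in Sections~\ref{sec:principal}, \ref{sec:absorb} and~\ref{sec:influence}.

\section{Probabilistic tools and an expansion formula}\label{sec:tools}

Throughout this section, $\xi$ is a uniformly random point of $\{-1,1\}^N$. The first fact will be used with $N=1$ and $N=2$.

\begin{fact}\label{fact:top}
If the coefficient of $\xi_1\cdots\xi_N$ in a multilinear polynomial $f$ has absolute value at least $\lambda$, then $\Pr(|f(\xi)|\ge\lambda)\ge2^{-N}$.
\end{fact}

\begin{proof}
The coefficient equals $\E[\xi_1\cdots\xi_Nf(\xi)]$, so $|f|\ge\lambda$ at some point of $\{-1,1\}^N$.
\end{proof}

For a function $g$ on $\{-1,1\}^N$, let $D_ig=\frac12\big(g|_{\xi_i=1}-g|_{\xi_i=-1}\big)$. If $g$ takes values $\pm1$, then $\Inf_i(g)=\E[(D_ig)^2]$ is the probability that negating $\xi_i$ changes $g(\xi)$, and we put $I(g)=\sum_i\Inf_i(g)$. We use the convention $\sgn0=1$. The next lemma and its proof are due to Diakonikolas, Raghavendra, Servedio and Tan~\cite{DRST} and to Harsha, Klivans and Meka~\cite{HKM}.

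\begin{lem}\label{lem:sensitivity}
If $f$ is a real polynomial of degree at most $2$, then $I(\sgn f)\le\sqrt2\,N^{3/4}$.
\end{lem}

\begin{proof}
Let $g=\sgn f$ and $h_i=\sgn D_if$. The function $h_i$ does not depend on $\xi_i$, and $D_ig=h_i$ wherever $D_ig\ne0$. So $\Inf_i(g)=\E[h_iD_ig]=\E[g\,\xi_ih_i]$, and the Cauchy--Schwarz inequality gives
\[
I(g)^2\le\E\Big[\Big(\sum_i\xi_ih_i\Big)^2\Big]=N+\sum_{i\ne j}\E[\xi_i\xi_jh_ih_j].
\]
For $i\neq j$, averaging over $\xi_i$ and $\xi_j$ first shows that
\[
\E[\xi_i\xi_jh_ih_j]=\E[(D_jh_i)(D_ih_j)]\le\tfrac12\big(\Inf_j(h_i)+\Inf_i(h_j)\big).
\]
Therefore $I(g)^2\le N+\sum_iI(h_i)$. If $\deg f\le1$, then the $h_i$ are constant, so $I(g)\le\sqrt N$. If $\deg f\le2$, then this bound applies to each $h_i$, so $I(g)^2\le N+N^{3/2}\le2N^{3/2}$.
\end{proof}

Finally, expanding the permanent along the last row and the last column gives
\begin{equation}\label{eq:expand}
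\per M_n=x_{n,n}\per M_{n-1}+\sum_{i,j\in[n-1]}x_{i,n}x_{j,n}\per M_{n-1}^{(i,j)}.
\end{equation}

\section{Proof of Lemma~\ref{lem:principal}: finding a heavy principal submatrix}\label{sec:principal}

Write $m=2h$, and note that $d\le h-1$ since $m$ is large. For $0\le s\le d$, let
\[
Y_s=\mu(2s)\sum_{U\su[m],\ |U|=m-2s}\per M_m[U,U].
\]
Expand $Y_s$ using \eqref{eq:cycles}. Only sets $A$ of even size appear. If $|A|=m-2k$, then the coefficient of $R_A$ is zero for $k<s$, and otherwise it is
\[
\mu(2s)\binom{2k}{2s}\mu(2k-2s)=\binom ks\mu(2k),
\]
since both sides count perfect matchings of $2k$ points with $s$ marked edges. Now, every polynomial $q$ of degree at most $d$ can be written as $q(x)=\sum_{s=0}^dc_s\binom xs$, where $c_s=\sum_{k=0}^s(-1)^{s-k}\binom skq(k)$. With these coefficients,
\begin{equation}\label{eq:Z}
Z:=\sum_{s=0}^dc_sY_s=\sum_{k=0}^hq(k)\,\mu(2k)\sum_{A\su[m],\ |A|=m-2k}R_A.
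\end{equation}
The term $k=h$ is the constant $q(h)\mu(m)$, so we want $q$ to be small at all the other values of $k$.

Let $T_d$ be the Chebyshev polynomial of degree $d$. Recall that $T_d(\cos\theta)=\cos d\theta$, and that $2T_d(y)=(y+\sqrt{y^2-1})^d+(y-\sqrt{y^2-1})^d$ for $y\ge1$. Thus $|T_d|\le1$ on $[0,1]$. At $y=h/(h-1)\ge1+2/m$ we have $y+\sqrt{y^2-1}\ge1+2/\sqrt m\ge e^{1/\sqrt m}$, so $T_d(y)\ge m^3/2\ge m^2$. Hence the polynomial
\[
q(x)=\frac{T_d(x/(h-1))}{T_d(h/(h-1))}
\]
satisfies $q(h)=1$ and $|q(k)|\le m^{-2}$ for $k=0,\dots,h-1$. For this choice of $q$, combining \eqref{eq:Z} with Lemma~\ref{lem:moment} and \eqref{eq:mu} gives
\[
\E\big[(Z-\mu(m))^2\big]\le m^{-4}\cdot\frac{(m+2)!}2\le\frac{(m-1)!}m\le\frac{\mu(m)^2}m.
\]
By Markov's inequality, $Z\ge\mu(m)/2$ with probability at least $1-4/m$.

On the other hand, $Z$ is a linear combination of permanents $\per M_m[U,U]$ with $|U|\ge m-2d$. Since $d\le h-1$, we have $|c_s|\le2^sm^{-2}$, so the absolute values of the coefficients in this combination add up to
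\[
\sum_{s=0}^d|c_s|\,\mu(2s)\binom m{2s}\le\sum_{s=0}^d2^sm^{-2}\cdot\frac{m^{2s}}{2^ss!}\le e\,m^{2d-2}\le\frac{m^{2d}}2.
\]
So if $Z\ge\mu(m)/2$, then one of these permanents has absolute value at least $\mu(m)m^{-2d}\ge\lambda$. \qed

\section{Proof of Lemma~\ref{lem:absorb}: absorbing the remaining vertices}\label{sec:absorb}

Fix a set $U$ as in the statement. All probabilities in this section are conditional on the given outcome of $M_m$. We will greedily build a path through $[n-1]\setminus U$, and then close it into a cycle using the vertex $n$.

A \emph{path} is a sequence $v_0,\dots,v_k$ of distinct vertices of $[n-1]\setminus U$ with $v_0=n-1$. The other vertices of $[n-1]\setminus U$ are called \emph{unused}. Let
\[
P(v_0,\dots,v_k)=\per M_n\big[U\cup\{v_0,\dots,v_{k-1}\},\,U\cup\{v_1,\dots,v_k\}\big],
\]
and call the path \emph{heavy} if $|P(v_0,\dots,v_k)|\ge\lambda$. The one-vertex path is heavy, as $P(v_0)=\per M_m[U,U]$. A \emph{candidate} for extending a path is an unused vertex $w$ such that $v_k$ and $w$ are not both in $[m]$.

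Consider the following process. Initially we know $M_m$, and we reveal the diagonal of $M_{n-1}$ and the rows of $M_{n-1}$ indexed by $U$. We start from the one-vertex path. Given the current heavy path $v_0,\dots,v_k$, we reveal row $v_k$ of $M_{n-1}$ and append the smallest candidate $w$ for which $v_0,\dots,v_k,w$ is heavy. If there is no such candidate, we stop.

Just before row $v_k$ is revealed, the entry $x_{v_k,w}$ is still unknown for every candidate $w$. It occurs exactly once in the matrix defining $P(v_0,\dots,v_k,w)$, because $w$ is not a row of that matrix. All other entries of that matrix are known: each lies on the diagonal, in a revealed row, or in the transpose of a revealed row. Expanding along row $v_k$, we get
\[
P(v_0,\dots,v_k,w)=x_{v_k,w}\,P(v_0,\dots,v_k)+(\text{a known quantity}).
\]
So Fact~\ref{fact:top} gives the following.
\begin{itemize}
\item[$(*)$] Given the past, each candidate $w$ yields a heavy path with probability at least $1/2$. This event depends only on $x_{v_k,w}$, so these events are independent for different $w$.
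\end{itemize}

Let $\mathcal G$ be the event that the process reaches a path whose last vertex and unused vertices all lie in $S$.

\begin{claim}\label{claim:reach}
We have $\Pr(\mathcal G)\ge1-2/n$.
\end{claim}

\begin{proof}
By $(*)$ and the union bound, each of the following has probability at most $n2^{-L}\le1/n$.
\begin{itemize}
\item[(i)] At some step there are at least $L$ candidates, and none of the $L$ smallest yields a heavy path.
\item[(ii)] Some vertex is the smallest candidate at $L$ different steps, and is appended at none of them.
\end{itemize}
Suppose that neither happens; we show that $\mathcal G$ holds. Let $V=\{m+1,\dots,n-t\}$, so that $|V|\ge2Lr+L$. Unused vertices outside $[m]$ are always candidates. As (i) fails, the process does not stop while $V\cup S$ has at least $L$ unused vertices, and it appends no vertex of $S$ while $V$ has at least $L$ unused vertices.

Next, during any $2L$ consecutive steps, the vertex that was the smallest unused one at the outset gets appended. Indeed, no two consecutive vertices of the path lie in $[m]$, so at least $L$ of these steps start outside $[m]$. At such a step the smallest unused vertex is the smallest candidate, and the assertion follows because (ii) fails.

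Run the process until only $L$ vertices of $V$ are unused. This takes at least $2Lr$ steps, so by then the at most $r$ vertices of $[m]\setminus U$ have all been appended. At this moment there are $L$ unused vertices outside $S$, and $t-2\ge2L^2+L$ unused vertices in $S$. The process therefore makes at least $2L^2+1$ further steps. The first $2L^2$ of them use up all the vertices outside $S$, and the next one ends in $S$.
\end{proof}

\begin{claim}\label{claim:finish}
Let $\mathcal O$ denote the collection of non-corner entries. Then $p_\lambda\ge\Pr(\mathcal G\mid\mathcal O)/16$.
\end{claim}

\begin{proof}
Condition on $\mathcal O$, and on any history of the process up to the first moment when the last vertex and all unused vertices lie in $S$. It suffices to show that $M_n$ is now $\lambda$-heavy with probability at least $1/16$. The corner entries that the process has not revealed are still independent uniform signs. From now on every entry $x_{v_k,w}$ in $(*)$ is one of these, so $(*)$ remains valid. Moreover, every unused vertex is a candidate. Hence the process goes on to use all the vertices with probability at least
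\[
\prod_{u\ge1}(1-2^{-u})\ge\frac12\Big(1-\sum_{u\ge2}2^{-u}\Big)=\frac14.
\]

Suppose that it does, and let $a=v_0$ and $b$ be the two ends of the final path. They are distinct vertices of $S\setminus\{n\}$, and the heaviness of the path says that $|\per M_{n-1}^{(b,a)}|\ge\lambda$. The corner entries $x_{a,n}$ and $x_{b,n}$ have not been revealed; condition on all other entries of $M_n$. By \eqref{eq:expand}, and since $x_{a,n}^2=x_{b,n}^2=1$, the permanent of $M_n$ is a multilinear polynomial in these two signs. As $M_{n-1}$ is symmetric, the coefficient of their product is
\[
\per M_{n-1}^{(a,b)}+\per M_{n-1}^{(b,a)}=2\per M_{n-1}^{(b,a)}.
\]
By Fact~\ref{fact:top}, the matrix $M_n$ is $\lambda$-heavy with probability at least $1/4$.
\end{proof}

If $p_\lambda<1/32$, then Claim~\ref{claim:finish} shows that $\Pr(\mathcal G\text{ fails}\mid\mathcal O)>1/2$. By Claim~\ref{claim:reach} and Markov's inequality, this has probability at most $4/n$. This proves Lemma~\ref{lem:absorb}. \qed

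\section{Proof of Lemma~\ref{lem:influence}: the influence of a single entry}\label{sec:influence}

Permuting the rows and columns simultaneously preserves both the permanent and the distribution of $M_n$. So the probability in the lemma has the same value $\rho$ for all pairs $i\ne j$.

Condition on $M_{n-1}$ and $x_{n,n}$. By \eqref{eq:expand}, $\per M_n$ is then a polynomial $f$ of degree at most $2$ in $x_{1,n},\dots,x_{n-1,n}$. Whether $M_n$ is $\lambda$-heavy is determined by $\sgn(f-\lambda)$ and $\sgn(-f-\lambda)$. Applying Lemma~\ref{lem:sensitivity} to both functions, and averaging over the conditioning, we get $(n-1)\rho\le2\sqrt2\,(n-1)^{3/4}$. Hence $\rho\le4n^{-1/4}$. \qed

\section{Concluding remarks}

Theorem~\ref{thm:lower} also holds with $\per M_n-z$ in place of $\per M_n$, uniformly in $z\in\mathbb R$. The permanent of the whole matrix enters only in the last step of Claim~\ref{claim:finish} and in Lemma~\ref{lem:influence}, and neither argument is affected by a constant term.

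The exponent $1/4$ comes only from Lemma~\ref{lem:sensitivity}. Kane~\cite{Kan14} proved that $I(\sgn f)\le\sqrt N(\log N)^{O(1)}$ for every quadratic $f$ in $N\geq 3$ variables. Substituting this improves the probability in Theorem~\ref{thm:lower} to $n^{-1/2}(\log n)^{O(1)}$, which is essentially the limit that Kwan and Sauermann identified for their method. The bound $I(\sgn f)\le16\sqrt N$ for quadratic $f$, from the recent preprint \cite{OAI}, gives $O(n^{-1/2}\log^4n)$. It would be interesting to obtain an exponential bound for $\Pr(\per M_n=0)$, like the one in \cite{HKS} for independent entries.

We have treated only Rademacher entries, and have not pursued the extensions to other distributions that are sketched in \cite[Section~8]{KS}. Note also that the symmetry of $M_n$, which is the main obstacle in \cite{KS}, is what makes Lemma~\ref{lem:principal} possible. Since $\E[\per A_n]=0$, our argument does not give a new proof of the Tao--Vu theorem.

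\end{document}
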